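\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb F}

\title{Tracing the Frontier of a Reserve System\\ with Match-Specific Beneficiaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When beneficiary status is match-specific, total matches and beneficiary matches trade off along a frontier. Gao, Jin and Khanna showed that minimal cycles trace this frontier, and computed it in $O(n^4)$ time for $n$ parents and seats. We ask how much work the task requires. Let $m$ be the input size and $b^*\le n$ the largest number of beneficiary matches. We show that (i) the minimal cycles can be scheduled in at most $\lfloor\sqrt{b^*}\rfloor$ rounds of disjoint cycles, and this number is exact; (ii) the frontier and the cycles can be computed deterministically in $m^{1+o(1)}\sqrt{b^*}$ time, while merely listing the cycles can take $\Omega(m\sqrt{b^*})$ steps; (iii) a zero-error algorithm computes the frontier in matrix multiplication time; and (iv) additive error below $\delta$ is achievable in $m^{1+o(1)}\sqrt{b^*/\delta}$ time, and under the $k$-Cycle Hypothesis this is optimal, up to subpolynomial factors, over the whole range of $b^*$ and $\delta$.
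\end{abstract}

\noindent\textbf{JEL Classification:} C61, C63, C78, D47

\medskip
\noindent\textbf{Keywords:} Reserve system, non-domination frontier, parametric assignment, fine-grained complexity

\section{Introduction}

A municipality that assigns day care seats may want to place many children and also to place them near their homes. A placement of the second kind is a \emph{beneficiary match}. Since a child lives near some centers and far from others, the two aims can conflict. The efficient compromises form the \emph{non-domination frontier}, and a policymaker would like to see all of it before fixing a target.

\citet{gjk} prove two main results about this frontier. It is concave and is traced, one match at a time, by chains of reassignments called \emph{minimal cycles} (their Theorem~2). It is computed in $O(n^4)$ time by their Repeated Hungarian Algorithm (their Theorem~3). We sharpen both results.

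Tracing the frontier can take a linear number of cycles, and their theorem does not limit how many of these pass through one family. We show that the cycles can be chosen so that nobody is reassigned more than $\lfloor\sqrt{b^*}\rfloor$ times, where $b^*$ is the largest number of beneficiary matches (Theorem~\ref{thm:rounds}). In fact we find the exact worst case for every possible sequence of slopes (Theorem~\ref{thm:sharp}).

We then give two algorithms. The first finds the frontier and the cycles in $m^{1+o(1)}\sqrt{b^*}$ time on an input of size $m$ (Theorem~\ref{thm:bisect}). In dense markets this can be $n^{5/2+o(1)}$, and the second algorithm is faster. It reads the slopes off the Jordan blocks of one random matrix and certifies them with prices obtained from the same matrix. It never errs, and its expected time is $O(n^{\omega+\varepsilon})$ for any $\varepsilon>0$ (Theorem~\ref{thm:jordan}). Here $\omega<2.372$ is the matrix multiplication exponent \citep{advxxz}; a recent preprint gives $\omega\le 9/4$ \citep{openai}.

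A single point of the frontier takes almost-linear time, so one might hope for the same bound for the whole frontier. If the cycles are to be listed, this is impossible: the factor $\sqrt{b^*}$ is necessary (Theorem~\ref{thm:sharp}). If only the match counts are wanted, the output is short and a different argument is needed. We show that one frontier can encode on the order of $\sqrt{b^*}$ separate reachability questions about an arbitrary acyclic graph (Proposition~\ref{prop:reach}). Under the $k$-Cycle Hypothesis, the first algorithm therefore has the optimal exponent at every level of accuracy (Theorem~\ref{thm:hard}). For exact computation this exponent, in terms of the input size alone, is $3/2$. Theorem~\ref{thm:hard} is our only conditional result. The hard instances are sparse; for dense markets we leave a gap between $n^2$ and $n^\omega$.

\paragraph{Related Literature.}
The frontier is part of the sequence of optimal assignments of all cardinalities. Successive shortest paths compute that sequence in $O(n^3)$ time \citep{amo}, as do parametric methods \citep{gk,rosenmann}. \citet{rosenmann} shows that one linear piece can be crossed by disjoint augmenting paths. Our Lemma~\ref{lem:block} crosses two consecutive integer slopes at once, in the spirit of the simultaneously saturated chain partitions of \citet{greene}.

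Our first algorithm combines known tools: adaptive search on a concave function \citep{es,rote} and almost-linear minimum-cost flow \citep{brand}. The contribution there is the matching lower bounds. The back-and-forth motion in our constructions is reminiscent of the networks of \citet{zadeh} and \citet{ds}, and activating questions one after another is familiar from lower bounds for incremental matching \citep{dahlgaard}. We know of no earlier superlinear hardness result for the frontier, which is a static problem with weights $0$ and $1$.

The link between optimal assignments and the minors of a generic polynomial matrix is classical \citep{murota}. Together with fast Smith forms \citep{sto03} it would yield the frontier with a small probability of error. \citet{sankowski} finds one maximum-weight matching, for bounded weights, in matrix multiplication time, and \citet{sato} use a characteristic polynomial to solve exact matching in that time. Our second algorithm adds the extraction and verification of dual solutions for all slopes together.

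Section~2 sets out the model. Section~3 contains the upper bounds and Section~4 the lower bounds. Section~5 lists what remains open. The proofs of three lemmas are in the appendix.

\section{Model}

We use the model of \citet{gjk}. An \textbf{instance} has finite sets $\mathcal P$ of parents and $\mathcal C$ of centers. Center $c$ has a quota $q_c$, a set $E_c\subseteq\mathcal P$ of eligible parents, and a set $B_c\subseteq E_c$ of beneficiaries. We may assume $1\le q_c\le|\mathcal P|$. A \textbf{matching} $\mu$ assigns some parents to centers at which they are eligible, within the quotas. It has $|E(\mu)|$ matches, of which $|B(\mu)|$ place a parent at a center where she is a beneficiary. Put
\[
n=\max\Bigl(|\mathcal P|,\sum_c q_c\Bigr),\qquad
m=|\mathcal P|+|\mathcal C|+\sum_c|E_c|=O(n^2).
\]
When convenient, we regard center $c$ as $q_c$ identical \textbf{seats}, so that matchings are ordinary bipartite matchings. Running times refer to a RAM with logarithmic word size, and $x^+=\max(x,0)$.

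\subsection{The Frontier}

Let $\nu$ be the largest number of matches. For $0\le e\le\nu$, let $f(e)$ be the largest number of beneficiary matches in a matching of size $e$, and call such a matching \textbf{optimal} if it attains $f(e)$. Let $b^*=\max f$, let $e_0$ be the largest maximizer of $f$, and put
\[
K=\nu-e_0,\qquad b_i=f(e_0+i),\qquad \Delta_i=b_{i-1}-b_i .
\]
We call $\Delta_1,\dots,\Delta_K$ the \textbf{losses}. Their sum is at most $b^*$. We assume $b^*\ge1$, since otherwise $K=0$.

The \textbf{frontier} consists of the coordinatewise maximal pairs $(|E(\mu)|,|B(\mu)|)$. A \textbf{cycle} for $\mu$ (a unit eligibility improving cycle, in the terminology of \citealp{gjk}) is an augmenting path from an unmatched parent to a vacant seat, closed by a formal edge back to that parent. Applying it adds one match. Its loss is the resulting drop in beneficiary matches, and it is \textbf{minimal} if no cycle for $\mu$ has a smaller loss.

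\begin{fact}[\citealp{gjk}, Theorems 1 and 2]\label{fact:gjk}
The frontier is $\{(e_0+i,b_i):0\le i\le K\}$, and $1\le\Delta_1\le\dots\le\Delta_K$. Call $(e_0+i,b_i)$ point $i$. A minimal cycle takes a matching at point $i<K$ to a matching at point $i+1$.
\end{fact}

\begin{definition}
A \textbf{traversal} is a matching at point $0$ together with $K$ successive minimal cycles. A \textbf{round} is a run of consecutive cycles of a traversal, no two of which share a parent or a seat.
\end{definition}

\begin{definition}
For an integer $\delta\ge1$, a \textbf{$\delta$-approximation} of the frontier consists of $e_0$ and integers $\tilde b_0,\dots,\tilde b_K$ with $b_i-\delta<\tilde b_i\le b_i$. A $1$-approximation is the frontier itself.
\end{definition}

\section{Traversal and Computation of the Frontier}

\subsection{Rounds of Minimal Cycles}

Divide the losses into \textbf{blocks} as follows. Let $d$ be the smallest loss not yet used, form a block from all losses equal to $d$ or $d+1$, and repeat. Let $\rho$ be the number of blocks, and let $d_1<\dots<d_\rho$ be their smallest elements. Then $d_{j+1}\ge d_j+2$.

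\begin{theorem}\label{thm:rounds}
Every matching at point $0$ is the start of a traversal with $\rho\le\lfloor\sqrt{b^*}\rfloor$ rounds. In particular, no parent's assignment changes more than $\rho$ times.
\end{theorem}

Each block is handled by the following lemma.

\begin{lemma}\label{lem:block}
Let $\mu$ and $\mu'$ be matchings at points $i$ and $i+k$, where $k\ge1$ and $\Delta_{i+k}\le\Delta_{i+1}+1$. In $O(m)$ time one can find a round of $k$ minimal cycles that takes $\mu$ to a matching at point $i+k$.
\end{lemma}

\begin{proof}
The symmetric difference $\mu\triangle\mu'$ has at least $k$ components that are augmenting paths for $\mu$. Take any $k$ of them, and let $Z$ be their union. The matchings $\mu\triangle Z$ and $\mu'\triangle Z$ have the sizes of $\mu'$ and $\mu$, respectively. Together they have as many beneficiary matches as $\mu$ and $\mu'$ together, so both are optimal. Hence the losses of the $k$ paths sum to $\Delta_{i+1}+\dots+\Delta_{i+k}$.

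Put $d=\Delta_{i+1}$. Applying one of the paths alone to $\mu$ shows that its loss is at least $d$. Undoing it alone in $\mu\triangle Z$ shows that its loss is at most $\Delta_{i+k}\le d+1$. Two lists of $k$ numbers from $\{d,d+1\}$ with the same sum agree up to order. So the paths, applied in order of increasing loss, lead through points $i+1,\dots,i+k$, and each is minimal when it is applied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Apply Lemma~\ref{lem:block} to the blocks in turn. Since $d_j\ge2j-1$, we have $\rho^2\le d_1+\dots+d_\rho\le b^*$.
\end{proof}

\subsection{Bisection Algorithm}

\citet{brand} compute an integral minimum-cost flow in deterministic $m^{1+o(1)}$ time in any network with $O(m)$ arcs and polynomially bounded integer data. The usual assignment network therefore gives, in that time, the value $\nu$, an optimal matching of any prescribed size, or a matching at point $0$. For the last, maximize $(|\mathcal P|+1)|B(\mu)|+|E(\mu)|$. Algorithm~\ref{alg:bisect} uses few such computations.

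\begin{algorithm}[ht]
\caption{Bisection Algorithm}\label{alg:bisect}
\begin{algorithmic}[1]
\State Compute $e_0$, $K$, $\tilde b_0\gets b_0$ and $\tilde b_K\gets b_K$, and call \Call{Refine}{$0,K$}
\Procedure{Refine}{$l,r$}
\State \textbf{if} $r-l\le1$ \textbf{then return}
\State Set $j\gets\lfloor(l+r)/2\rfloor$ and compute $b_j$
\State Let $L$ be the affine function with $L(l)=b_l$ and $L(r)=b_r$
\If{$b_j-L(j)<\delta/3$}
\State $\tilde b_i\gets\lceil L(i)\rceil$ for all $l<i<r$
\Else
\State $\tilde b_j\gets b_j$; \Call{Refine}{$l,j$}; \Call{Refine}{$j,r$}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bisect}
For $1\le\delta\le b^*$, the Bisection Algorithm computes a $\delta$-approximation in deterministic $m^{1+o(1)}\sqrt{b^*/\delta}$ time. The exact frontier and a traversal with $\rho$ rounds can be computed in deterministic $m^{1+o(1)}\sqrt{b^*}$ time.
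\end{theorem}

\begin{proof}
On $[l,r]$, the function $\phi(i)=b_i-L(i)$ is concave and vanishes at both ends. Both $j-l$ and $r-j$ are at least $(r-l)/3$, so $0\le\phi(i)\le3\phi(j)$ throughout. Since the $b_i$ are integers, the output is a $\delta$-approximation.

Let $[l_1,r_1],\dots,[l_s,r_s]$ be the intervals that are split at one depth of the recursion, from left to right. Put $x_a=r_a-l_a$ and $y_a=\Delta_{r_a}-\Delta_{l_a+1}$. On the $a$th interval each increment of $\phi$ is at most $y_a$, so $x_ay_a\ge\delta/3$. Lengths at one depth differ by at most one, so $x_{a'}y_a\ge\delta/6$ for all $a,a'$. Each of the $x_{a'}$ losses in interval $a'$ is at least $\sum_{a<a'}y_a$. Therefore
\[
b^*\ \ge\ \sum_{a<a'}x_{a'}y_a\ \ge\ \binom s2\frac{\delta}{6},
\]
and $s\le1+\sqrt{12b^*/\delta}$. The depth is $O(\log m)$, so there are $O(\sqrt{b^*/\delta}\,\log m)$ flow computations.

With $\delta=1$ we learn the blocks. One more flow computation at the end of each block, followed by Lemma~\ref{lem:block}, gives the traversal.
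\end{proof}

\subsection{Jordan Chain Algorithm}

We first make the instance square. Compute an optimal matching of size $\nu$, and keep only its $\nu$ parents and $\nu$ seats. This does not change $f$. Indeed, let $\mu$ and $\mu'$ be optimal of sizes $e$ and $e-1$, and let $Z$ be a component of $\mu\triangle\mu'$ that augments $\mu'$. As in Lemma~\ref{lem:block}, $\mu\triangle Z$ is optimal of size $e-1$. It uses only parents and seats of $\mu$, so the claim follows by downward induction. In this subsection and its proofs, $c$ ranges over the retained seats.

Let $\FF$ be a prime field with $4\nu^3\le|\FF|\le8\nu^3$. Let $J$ be a $\nu\times\nu$ matrix, with rows indexed by parents and columns by seats. Its entry $x_{pc}$ is drawn independently and uniformly from $\FF$ if $p$ is eligible for $c$, and is zero otherwise. Let $J_B$ be $J$ with all non-beneficiary entries set to zero. If $J$ is invertible, put
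\[
N=J^{-1}J_B .
\]
Let $\ell_1\le\dots\le\ell_\nu$ be the sizes of the Jordan blocks of $N$ for the eigenvalue $0$, padded with zeros. We will see that, for most draws,
\begin{equation}\label{eq:f}
f(k)=k-(\ell_1+\dots+\ell_k)\qquad(0\le k\le\nu).
\end{equation}
The losses are then the numbers $\ell_a-1$ with $\ell_a\ge2$.

To certify \eqref{eq:f} we use prices. Choose a basis of the generalized kernel of $N$ made of Jordan chains $v_{a,1},\dots,v_{a,\ell_a}$, with $Nv_{a,1}=0$ and $Nv_{a,r}=v_{a,r-1}$. Put $V_a=\sum_r t^{r-1}v_{a,r}$, a vector of polynomials in $t$ indexed by seats. Write $\ord$ for the lowest power of $t$ that occurs in a polynomial, with $\ord0=\infty$. For an integer $\lambda\ge1$, give an eligible pair the weight $w^\lambda_{pc}=\lambda$ if it is a beneficiary pair, and $w^\lambda_{pc}=\lambda-1$ otherwise. Define
\begin{align}
y^\lambda_c&=\min\Bigl\{\lambda,\ \min_{a:\,\ell_a>0}\bigl[(\lambda-\ell_a)^++\ord V_a(c)\bigr]\Bigr\},\label{eq:y}\\
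u^\lambda_p&=\max_{c:\,p\in E_c}\bigl(w^\lambda_{pc}-y^\lambda_c\bigr)^+.\label{eq:u}
\end{align}
The test at $\lambda$ is the equation
\begin{equation}\label{eq:test}
\sum_pu^\lambda_p+\sum_cy^\lambda_c=\sum_{a=1}^{\nu}(\lambda-\ell_a)^+ .
\end{equation}

\begin{example}
Let $p_1$ be eligible for $c_1$ and $c_2$, let $p_2$ be eligible for $c_2$, and let $(p_1,c_2)$ be the only beneficiary pair \citep[Example~1]{gjk}. If the three random entries are nonzero, then $N=\left(\begin{smallmatrix}0&x_{12}/x_{11}\\0&0\end{smallmatrix}\right)$ and $(\ell_1,\ell_2)=(0,2)$. Formula \eqref{eq:f} gives the frontier $\{(1,1),(2,0)\}$. At $\lambda=2$ we get $y=(0,1)$ and $u=(1,0)$, and both sides of \eqref{eq:test} equal $2$.
\end{example}

\begin{algorithm}[ht]
\caption{Jordan Chain Algorithm}\label{alg:jordan}
\begin{algorithmic}[1]
\State Restrict the instance to the parents and seats of an optimal matching of size $\nu$
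\Repeat
\State Draw $J$; if it is invertible, compute $N$, its Jordan chains at $0$, and $\ell_1,\dots,\ell_\nu$
\Until{$J$ is invertible and \eqref{eq:test} holds for every positive $\lambda\in\{\ell_1,\dots,\ell_\nu\}$}
\State Output the frontier given by \eqref{eq:f}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sound}
If a draw passes the stopping condition of Algorithm~\ref{alg:jordan}, then \eqref{eq:f} holds.
\end{lemma}

\begin{lemma}\label{lem:complete}
Each draw passes the stopping condition with probability at least $1/2$.
\end{lemma}

The proofs are in Appendices~\ref{app:sound} and~\ref{app:complete}. Below, $\omega$ is the matrix multiplication exponent in characteristic zero.\footnote{The exponent is the same over $\mathbb Q$ and $\mathbb C$, and a fixed bilinear algorithm over $\mathbb Q$ works modulo every sufficiently large prime. So the bound applies over $\FF$ for all large $\nu$.}

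\begin{theorem}\label{thm:jordan}
The Jordan Chain Algorithm has the following properties.
\begin{enumerate}
\item \textbf{Correctness}: its output is always the entire frontier.
\item \textbf{Running time}: for every fixed $\varepsilon>0$, it can be run in expected time $m^{1+o(1)}+O(\nu^{\omega+\varepsilon})$, which is $O(n^{\omega+\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sound} gives correctness. By Lemma~\ref{lem:complete} the expected number of draws is at most two, so it remains to bound the cost of one draw.

Suppose $\nu\times\nu$ matrices over a field can be multiplied in $O(\nu^\theta)$ operations, where $\theta>2$. Then $N$ can be formed in $O(\nu^\theta)$ operations. \citet{sto01} computes, in $\nu^\theta(\log\nu)^{O(1)}$ operations, the Frobenius form of $N$ and an invertible $T$ such that $T^{-1}NT$ is that form. Each companion block acts as multiplication by $t$ on some $\FF[t]/(t^\ell h)$ with $h(0)\ne0$. The polynomials $t^{\ell-r}h$, for $1\le r\le\ell$, form a Jordan chain that spans its generalized kernel. One multiplication by $T$ therefore gives all the chains.

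Since $\sum_a\ell_a\le\nu$, there are $O(\sqrt\nu)$ distinct chain lengths. For each seat $c$ and each length, find the least $\ord V_a(c)$ over the chains of that length. This takes $O(\nu^2)$ time. Each of the $O(\nu^{3/2})$ required values \eqref{eq:y} then takes $O(\sqrt\nu)$ time.

To evaluate \eqref{eq:u}, form a $0$--$1$ matrix $Y$ with one row for each seat and one column for each pair $(\lambda,j)$, where $\lambda$ is a tested value and $0\le j<\lambda$. Its entry is $1$ when $y^\lambda_c=j$. The tested values sum to at most $\nu$, so $Y$ has at most $\nu$ columns. Multiply $Y$ on the left by the $0$--$1$ matrix of beneficiary pairs, and by that of the other eligible pairs. The two products show, for every $p$ and $\lambda$, which prices below $\lambda$ occur among $p$'s seats of each kind. Seats of price $\lambda$ contribute zero to \eqref{eq:u}. So all the $u^\lambda_p$ can be read off in $O(\nu^2)$ time. Taking $\omega<\theta<\omega+\varepsilon$ completes the proof.
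\end{proof}

\section{Limits to Further Improvement}

We now show that Theorems~\ref{thm:rounds} and~\ref{thm:bisect} are best possible, using one family of instances for both.

\subsection{Path Instances}

Take an acyclic directed graph whose vertices are divided into \textbf{sources}, \textbf{sinks}, and a set $I$ of \textbf{inner} vertices. No arc enters a source or leaves a sink. Some inner vertices are \textbf{toll} vertices, and every source--sink path is required to contain one. A \textbf{linkage} is a family of vertex-disjoint source--sink paths. Its toll is the number of toll vertices it contains.

The associated \textbf{path instance} has a parent $p_v$ for each non-sink $v$, and a center $c_v$ of quota one for each non-source $v$. The eligible pairs are $(p_v,c_v)$ for $v\in I$ and $(p_v,c_w)$ for each arc $vw$. The beneficiary pairs are $(p_v,c_v)$ for the toll vertices $v$. Thus each parent is a beneficiary of at most one center, as with disjoint catchment areas. A matching \textbf{uses} the arc $vw$ if it assigns $p_v$ to $c_w$.

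\begin{lemma}\label{lem:path}
In a path instance:
\begin{enumerate}
\item $e_0=|I|$, $b^*$ is the number of toll vertices, $K$ is the largest size of a linkage, and $b^*-b_i$ is the least toll of a linkage with $i$ paths.
\item The arcs used by a matching $\mu$ at point $i$ form disjoint paths. The source--sink paths among them form a least-toll linkage with $i$ paths. Each other path has no toll vertex and contains a source or a sink. Every inner vertex $v$ on none of the paths has $\mu(p_v)=c_v$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:path}.

\subsection{Forced Reassignments}

\begin{theorem}\label{thm:sharp}
Let $1\le\Delta_1\le\dots\le\Delta_K$ be any nonempty sequence of integers, with $\rho$ blocks, and let $h\ge1$. There are an instance with these losses, with $b^*=\sum_i\Delta_i$ and $m=\Theta(b^*+h)$, a matching $\mu_0$ at point $0$, and $h$ parents, each of whom is reassigned
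\begin{enumerate}
\item at least $\rho$ times in every traversal that starts from $\mu_0$;
\item at least $\rho-1$ times in every traversal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d_1,\dots,d_\rho$ be the smallest elements of the blocks. For each $j\le\rho$, let the entry $X_j$ be a path consisting of a source followed by $\lceil d_j/2\rceil$ toll vertices. Let the exit $Y_j$ be a path of $\lfloor d_j/2\rfloor$ toll vertices followed by a sink. Let the corridor $Z$ be a path of $h$ toll-free inner vertices. Add the connections
\[
X_j\to Z\to Y_j\quad(j\text{ odd}),\qquad
X_{j-1}\to Y_j,\quad X_j\to Y_{j-1}\quad(j\text{ even}),
\]
where each arrow is an arc from the last vertex of one path to the first vertex of the next. This is the main component. For each of the other $K-\rho$ losses $\Delta$, add a separate source--sink path whose inner vertices are $\Delta$ toll vertices.

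Since $d_{j+1}\ge d_j+2$, the tolls of the entries increase strictly with $j$, and so do those of the exits. A linkage of $k$ paths in the main component therefore has toll at least $d_1+\dots+d_k$, with equality exactly when it uses $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$. Equality is attainable: take $X_{j-1}Y_j$ and $X_jY_{j-1}$ for each even $j\le k$, and add $X_kZY_k$ if $k$ is odd.

Any linkage attaining equality has $\lceil k/2\rceil$ odd entries and $\lfloor k/2\rfloor$ even exits. An even exit can be reached only directly from an odd entry, and an odd entry leads only to an even exit or to $Z$. So the linkage passes through $Z$ if and only if $k$ is odd.

In the whole graph, the least toll of $i$ paths is thus $\Delta_1+\dots+\Delta_i$. By Lemma~\ref{lem:path}, the instance has the prescribed losses and the stated $b^*$.

For $1\le k\le\rho$, let $i_k$ be the number of losses that are at most $d_k$, and let $\mu$ be any matching at point $i_k$. Its linkage has least toll, so exactly $k$ of its paths lie in the main component, and they attain equality above. In particular it contains $Y_1$. Every source is immediately followed by a toll vertex, and every sink outside $Y_1$ is immediately preceded by one. By Lemma~\ref{lem:path}, $\mu$ therefore uses no arcs outside its linkage. Hence, for every $v\in Z$,
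\[
\mu(p_v)=c_v\iff k\text{ is even}.
\]
This proves the second claim. For the first, let $\mu_0$ assign $p_v$ to $c_v$ for all $v\in I$, so that the equivalence also holds for $k=0$.
\end{proof}

Given any $b\ge1$, put $r=\lfloor\sqrt b\rfloor$ and take the losses $1,3,\dots,2r-1$ together with $b-r^2$ further ones. Then $b^*=b$ and $\rho=r$, so the bound $\lfloor\sqrt{b^*}\rfloor$ in Theorem~\ref{thm:rounds} is attained for every value of $b^*$. If $h\ge b\ge4$, the cycles of every traversal have total length at least $h(r-1)=\Omega(m\sqrt{b^*})$. So no algorithm that lists a traversal can improve the bound of Theorem~\ref{thm:bisect} by more than a factor $m^{o(1)}$.

\subsection{Hardness of the Match Counts}

The preceding argument says nothing about algorithms that output only the numbers $b_i$. For these we use a reduction.

\begin{proposition}\label{prop:reach}
Let $H$ be an acyclic directed graph with $n_H$ vertices and $m_H$ arcs, let $(a_1,z_1),\dots,(a_Q,z_Q)$ be pairs of its vertices, and let $\delta\ge1$ be an integer. One can build, in time linear in its size, a path instance with
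\[
b^*=2\delta Q(Q+2),\qquad n=O(n_H+b^*),\qquad m=\Theta(n_H+m_H+b^*).
\]
From any $\delta$-approximation of its frontier one can decide, for all $i$ and in $O(Q^2)$ total time, whether $a_i$ reaches $z_i$ in $H$.
\end{proposition}

\begin{proof}
Make the vertices of $H$ inner and toll-free. For each $j\le Q$, add toll-free inner vertices $u_j,v_j$ and arcs $u_ja_j$ and $z_jv_j$. Add also the two \emph{straight} paths
\[
\text{source}\xrightarrow{\ \delta j\ }u_j\xrightarrow{\ \delta(j+1)\ }\text{sink},
\qquad
\text{source}\xrightarrow{\ \delta(j+1)\ }v_j\xrightarrow{\ \delta j\ }\text{sink}.
\]
Each arrow stands for a path through the indicated number of new toll vertices, and all sources and sinks are new. The stated sizes follow, and $K=2Q$. A straight path with index $j$ has toll $(2j+1)\delta$. Every other source--sink path is a \emph{crossing} path: it goes from some $u_j$ through $H$ to some $v_k$, and has toll $(j+k)\delta$.

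Fix $i$. Define the profit of a path to be $(2i+1)\delta$ minus its toll. By Lemma~\ref{lem:path}, the largest total profit of a linkage is
\begin{equation}\label{eq:phi}
\Phi_i=\max_{0\le r\le K}\bigl[(2i+1)\delta r+b_r-b^*\bigr].
\end{equation}
Give each of $u_j$ and $v_j$ the price $\pi_j=2\delta(i-j)^+=\delta(i-j+|i-j|)$. These $2Q$ prices sum to $2\delta i(i-1)$. A straight path with index $j$ has profit $2\delta(i-j)\le\pi_j$. A crossing path through $u_j$ and $v_k$ has profit
\[
\delta(2i+1-j-k)=\pi_j+\pi_k+\delta\bigl(1-|i-j|-|i-k|\bigr).
\]
So a path earns more than the prices on it only if it crosses from $u_i$ to $v_i$, and then it earns exactly $\delta$ more. A linkage contains at most one such path. Conversely, the straight paths with $j<i$ earn $2\delta i(i-1)$ in total, and a crossing path from $u_i$ to $v_i$, if there is one, can be added to them. Therefore
\[
\Phi_i=2\delta i(i-1)+
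\begin{cases}\delta&\text{if $a_i$ reaches $z_i$,}\\0&\text{otherwise.}\end{cases}
\]
Replacing $b_r$ by $\tilde b_r$ in \eqref{eq:phi} gives a number in $(\Phi_i-\delta,\Phi_i]$. It exceeds $2\delta i(i-1)$ exactly when $a_i$ reaches $z_i$.
\end{proof}

No way is known to answer $Q$ such questions on a general sparse graph that is polynomially faster than $Q$ separate searches. The relevant standard assumption is the \textbf{$k$-Cycle Hypothesis} \citep{ancona}: for every $\eta>0$ there is a $k$ such that no bounded-error randomized algorithm detects a directed cycle of length $k$ in graphs with $M$ arcs in $O(M^{2-\eta})$ time.\footnote{Several other hypotheses of fine-grained complexity were refuted in 2026; see, for instance, \citet{avw}. We know of no refutation of this one, and Proposition~\ref{prop:reach} does not depend on it.}

\begin{theorem}\label{thm:hard}
Assume the $k$-Cycle Hypothesis. Fix rationals $0\le\gamma<\beta\le1$ and $\varepsilon>0$. No bounded-error randomized algorithm computes a $\delta$-approximation in $O\bigl(m^{1-\varepsilon}\sqrt{b^*/\delta}\bigr)$ time on path instances with $b^*=\Theta(m^\beta)$ and $\delta=\Theta(m^\gamma)$. In particular, the exact frontier cannot be computed in $O(m^{3/2-\varepsilon})$ time.
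\end{theorem}

\begin{proof}
Suppose such an algorithm exists. Fix $k$ and a directed graph with $M$ arcs and no isolated vertices. As in \citet{ayz}, color its vertices independently and uniformly with residues modulo $k$, and keep only the arcs along which the color increases by one. Split each vertex $v$ of color $0$ into $a_v$, which keeps the outgoing arcs, and $z_v$, which keeps the incoming arcs. The resulting graph $H$ is acyclic. A path from $a_v$ to $z_v$ gives a cycle of length $k$, and a given cycle of length $k$ yields such a path with probability at least $k^{-k}$. Pad $H$ with $M$ isolated vertices, so that its size is $\Theta(M)$.

Put $\delta=\lceil M^\gamma\rceil$ and $Q=\lceil M^{(\beta-\gamma)/2}\rceil$. Divide the at most $2M$ pairs $(a_v,z_v)$ into $O(M/Q)$ groups of size $Q$, repeating pairs if necessary. For each group, Proposition~\ref{prop:reach} gives an instance with $m=\Theta(M)$ and $b^*=\Theta(M^\beta)$. Run the algorithm on it $O(\log M)$ times and take the majority answer for each pair. Over $O(k^k)$ colorings, the total time is
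\[
O\Bigl(\frac MQ\bigl(M+M^{1-\varepsilon}Q\bigr)\log M\Bigr)=O(M^{2-\eta})
\]
for any $\eta<\min\{\varepsilon,(\beta-\gamma)/2\}$. As $\eta$ does not depend on $k$, this contradicts the hypothesis. The last assertion is the case $\beta=1$, $\gamma=0$, in which $\delta=1$.
\end{proof}

\begin{remark}
The share $b_i/(e_0+i)$ decreases along the frontier. So the point selected by a given beneficiary-share guarantee \citep[Section~4.1]{gjk} can be found by binary search in $m^{1+o(1)}$ time. Under the hypothesis, displaying all the options is polynomially harder than finding the one that meets a given target.
\end{remark}

\begin{remark}
Proposition~\ref{prop:reach} also explains why Theorem~\ref{thm:jordan} uses matrix multiplication. Given a graph on $s$ vertices, let $H$ consist of four copies of its vertex set, with arcs from each copy to the next along the edges. A vertex lies in a triangle exactly when its first copy reaches its last. So $O(\sqrt s)$ frontiers with $n=O(s)$ suffice to detect a triangle. Any $O(n^{5/2-\varepsilon})$ algorithm for the frontier thus gives a truly subcubic algorithm for triangle detection, and hence for Boolean matrix multiplication \citep{vww}.
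\end{remark}

\section{Conclusion}

The worst-case cost of tracing the frontier is governed by $\sqrt{b^*}$. Its integer part is exactly the number of times a parent may have to be reassigned. Up to subpolynomial factors, it is also the ratio of the time needed for the whole frontier to the time needed for one point. This holds unconditionally when the cycles are listed, and under the $k$-Cycle Hypothesis when they are not.

Two questions about dense markets remain open. We do not know whether the frontier can be computed in $n^{2+o(1)}$ time. Nor do we know whether a full traversal can be found in matrix multiplication time; our bound for that task is $n^{5/2+o(1)}$.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sound}}\label{app:sound}

\begin{proof}
Let $\kappa(k)=k-f(k)$, the least number of non-beneficiary matches in a matching of size $k$. The largest $w^\lambda$-weight of a matching is
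\[
g(\lambda)=\max_k\,[\lambda k-\kappa(k)].
\]
Consider $A(t)=J_B-tJ$. Its entry is $x_{pc}(1-t)$ at a beneficiary pair and $-x_{pc}t$ at any other eligible pair. A $k\times k$ minor is a signed sum over matchings of size $k$, in which a matching $\mu$ with $j$ non-beneficiary matches contributes
\begin{equation}\label{eq:term}
\pm\,t^j(1-t)^{k-j}\prod_{(p,c)\in\mu}x_{pc}.
\end{equation}
So every such minor is divisible by $t^{\kappa(k)}$.

We use two standard properties of the Smith form over $\FF[[t]]$. The sum of its $k$ smallest exponents is the least order of a $k\times k$ minor. The positive exponents for $N-tI$ are the sizes of the Jordan blocks of $N$ at $0$. Since $A(t)=J(N-tI)$, the exponents for $A(t)$ are $\ell_1,\dots,\ell_\nu$, and
\begin{equation}\label{eq:onesided}
\ell_1+\dots+\ell_k\ge\kappa(k).
\end{equation}
If $\ell_k=0$, both sides vanish. Otherwise put $\lambda=\ell_k$. The numbers $u^\lambda_p$ and $y^\lambda_c$ are nonnegative, and $u^\lambda_p+y^\lambda_c\ge w^\lambda_{pc}$ for every eligible pair. Their sum therefore bounds the weight of every matching. By \eqref{eq:test},
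\[
\lambda k-\kappa(k)\le g(\lambda)\le\sum_a(\lambda-\ell_a)^+=\lambda k-(\ell_1+\dots+\ell_k).
\]
So equality holds in \eqref{eq:onesided}, which is \eqref{eq:f}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

Let $g_{-c}(\lambda)$ be the largest weight of a matching that leaves seat $c$ vacant. We need the following theorem of Demange and Leonard on the assignment game.

\begin{fact}[\citealp{leonard}; see \citealp{rs}, Chapter 8]\label{fact:leonard}
In a bipartite graph with nonnegative weights $w_{pc}$, let $g$ be the largest weight of a matching, and let $g_{-c}$ be the largest weight after deleting $c$. Put $y_c=g-g_{-c}$ for all $c$ on one side. There are $u_p\ge0$ on the other side such that $u_p+y_c\ge w_{pc}$ on every edge and $\sum_pu_p+\sum_cy_c=g$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
\textbf{Step 1: good draws.} For each $1\le k\le\nu$, take the minor of $A(t)$ on the parents and seats of an optimal matching of size $k$. Distinct matchings give distinct monomials in \eqref{eq:term}. So the coefficient of $t^{\kappa(k)}$ in this minor is a nonzero polynomial of degree $k$ in the $x_{pc}$. Choose such polynomials also for each instance obtained by deleting one seat, and each $1\le k\le\nu-1$. Together with $\det J$, this gives $\nu^2+1$ nonzero polynomials of degree at most $\nu$. Call a draw \emph{good} if none of them vanishes. By the Schwartz--Zippel lemma, this has probability at least $1-\nu(\nu^2+1)/|\FF|\ge1/2$. We show that a good draw satisfies \eqref{eq:test} for every $\lambda\ge1$.

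\textbf{Step 2: dimensions.} Let $R=\FF[t]/(t^\lambda)$, and let $W$ be the kernel of $A(t)$ on $R^\nu$. By the Smith form, the image of this map has $\FF$-dimension
\begin{equation}\label{eq:image}
\sum_a(\lambda-\ell_a)^+=\max_k\,[\lambda k-(\ell_1+\dots+\ell_k)]=g(\lambda),
\end{equation}
because \eqref{eq:onesided} is an equality for a good draw. In the same way, the image has dimension $g_{-c}(\lambda)$ once column $c$ is deleted. Hence
\[
\dim W=\lambda\nu-g(\lambda),\qquad
\dim\{z\in W:z(c)=0\}=\lambda(\nu-1)-g_{-c}(\lambda).
\]
The projection of $W$ to coordinate $c$ thus has dimension $\lambda-g(\lambda)+g_{-c}(\lambda)$.

\textbf{Step 3: prices.} A vector $z=\sum_{i<\lambda}t^iz_i$ lies in $W$ exactly when $Nz_0=0$ and $Nz_i=z_{i-1}$ for $1\le i<\lambda$. Such a vector is determined linearly by $z_{\lambda-1}$, which can be any element of $\ker N^\lambda$. That kernel is spanned by the $v_{a,r}$ with $r\le\min(\ell_a,\lambda)$, and $z_{\lambda-1}=v_{a,r}$ gives $z=t^{\lambda-r}V_a$ in $R^\nu$. So $W$ is generated over $R$ by the vectors $t^{(\lambda-\ell_a)^+}V_a$.

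By \eqref{eq:y}, the projection of $W$ to coordinate $c$ is therefore the ideal $t^{y^\lambda_c}R$, which has dimension $\lambda-y^\lambda_c$. Comparing with Step 2 gives
\[
y^\lambda_c=g(\lambda)-g_{-c}(\lambda).
\]
The numbers \eqref{eq:u} are the smallest nonnegative ones with $u^\lambda_p+y^\lambda_c\ge w^\lambda_{pc}$ on all eligible pairs. By Fact~\ref{fact:leonard}, the left side of \eqref{eq:test} is at most $g(\lambda)$. It is at least $g(\lambda)$, since it bounds the weight of every matching. By \eqref{eq:image}, the test holds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:path}}\label{app:path}

\begin{proof}
Let $\tau^*$ be the number of toll vertices, and write $\tau(\mathcal L)$ for the toll of a linkage $\mathcal L$. Given $\mathcal L$, use its arcs and assign $p_v$ to $c_v$ for every inner vertex outside it. This matching has $|I|+|\mathcal L|$ matches, of which $\tau^*-\tau(\mathcal L)$ are beneficiary matches.

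Conversely, let $\mu$ be any matching. At most one used arc enters each vertex and at most one leaves it. As the graph is acyclic, the used arcs form disjoint paths. Let $\mathcal L$ consist of those that run from a source to a sink. A path with $r$ inner vertices has $r+1$ arcs if it belongs to $\mathcal L$, has $r$ arcs if it contains a source or a sink but not both, and has $r-1$ arcs otherwise. The pair $(p_v,c_v)$ can belong to $\mu$ only if $v$ is on none of the paths. Therefore
\begin{equation}\label{eq:count}
|E(\mu)|\le|I|+|\mathcal L|,\qquad |B(\mu)|\le\tau^*-\tau(\mathcal L).
\end{equation}

Let $\tau_i$ be the least toll of a linkage with $i$ paths. Every source--sink path has positive toll, so $\tau_i$ increases strictly from $\tau_0=0$. The frontier is thus the set of pairs $(|I|+i,\tau^*-\tau_i)$, which proves the first part.

If $\mu$ is at point $i$, both inequalities in \eqref{eq:count} are equalities, since otherwise the matching built from $\mathcal L$ would dominate $\mu$. So $\mathcal L$ has $i$ paths and toll $\tau_i$. The first equality forces every other path to contain a source or a sink, and every inner vertex $v$ off the paths to have $\mu(p_v)=c_v$. The second forces every other path to be toll-free.
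\end{proof}

\end{document}
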